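\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lloc}{\mathrm{L}^1_{\mathrm{loc}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A direct proof of the regularizing effect]{A direct proof of the
$\BV^\Phi$ regularizing effect\\ for a Lipschitz convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guelmame, Junca and Clamond proved by wave front tracking that the entropy
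solution of a scalar conservation law with a strictly convex flux enters a
space $\BV^\Phi$ at positive times, even if the wave velocity is discontinuous.
We give a short proof of their theorem, with the same function $\Phi$ and the
same estimates, starting from the definition of an entropy solution. Multiplying
two entropy inequalities yields a one-sided Oleinik inequality, and the theorem
follows from it. No approximate solution, representation formula or uniqueness
theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0\in\mathrm{L}^\infty(\R),\qquad
M=\|u_0\|_\infty,
\end{equation}
where $f:\R\to\R$ is strictly convex. The flux is then locally Lipschitz, but
the velocity $a=f'$ may jump on a dense set. The question is how much regularity
the entropy solution gains for $t>0$.

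For a smooth uniformly convex flux, Lax \cite{Lax} and Oleinik \cite{O} showed
that $u(t,\cdot)$ is locally in $\BV$. Degenerate fluxes lead to the larger
spaces $\BV^s$ \cite{BGJ} and $\BV^\Phi$ \cite{CJ}; see \cite{M18} for
non-convex fluxes. For a convex $\mathrm{C}^1$ flux, these estimates can be read
off \cite{CJJ} from the sharp Oleinik inequality \cite{Hoff}
\begin{equation}\label{Ol}
a(u(t,y))-a(u(t,x))\ \le\ (y-x)/t,\qquad x<y.
\end{equation}
Guelmame, Junca and Clamond \cite{GJC} observed that \eqref{Ol} can fail when
$a$ jumps, and proved that the $\BV^\Phi$ estimates hold nevertheless. They
solve approximate Riemann problems on a grid adapted to the jumps of $a$, follow
a modified velocity through all wave interactions, and conclude by compactness
and uniqueness. One can also think of regularizing the flux and passing to the
limit in \eqref{Ol}, or of using a formula of Lax--Oleinik type (see
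\cite{AG,Cag,CCY} for degenerate or non-smooth fluxes). Each of these routes
rests on a construction of solutions, on an estimate for that construction, and
on a uniqueness theorem which identifies the result with $u$.

The proof given here works on $u$ itself. Fix two levels $k<l$ and let
$c=a(l)-a(k)$. By convexity, the entropy $(u-l)^+$ is carried at a speed at
least $a(l)$, and the entropy $(k-u)^+$ at a speed at most $a(k)$. The two are
never present at the same point. One therefore expects that, wherever the first
lies to the right of the second, they are at least $ct$ apart, that is,
\begin{equation}\label{idea}
(k-u(t,x))^+\int_x^{x+ct}(u(t,y)-l)^+\dd y\ =\ 0 .
\end{equation}
The product rule shows that the left-hand side is a non-negative subsolution of
a continuity equation. It is zero at $t=0$, so it stays zero. This is the whole
argument for the Oleinik inequality. The velocity enters only through the two
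numbers $a(k)$ and $a(l)$, so its jumps cause no difficulty.

The product in \eqref{idea} is a variant of Varadhan's interaction functional
\cite[Lemma 22.1]{Tartar}, which Golse and Perthame \cite{GP} used to obtain
Besov regularity for conservation laws. They integrate over the half-plane
$y>x$ and draw their estimate from the term on the diagonal. Here that term
vanishes, and the half-plane is replaced by the growing strip $0<y-x<ct$. The
underlying picture is close to Marconi's non-crossing property for the curves
representing the hypograph and the epigraph of a solution \cite{M22}; no such
curves are needed below. We have not seen this derivation of the Oleinik
inequality elsewhere. The last step, writing $u=a^{-1}(\chi)$ with $\chi$ of
bounded variation, is the idea of \cite{GJC}, which follows \cite{CJJ,CJ}. Here
$\chi$ is given by an explicit supremum.

Section \ref{sec:main} states the theorem. Section \ref{sec:entropy} sets up the
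two entropy inequalities and the finite speed of propagation. The one-sided
inequality is proved in Section \ref{sec:Ol}, and the theorem in Section
\ref{sec:reg}.

\section{The main result}\label{sec:main}

We first fix the notion of solution and the function $\Phi$, following
\cite{GJC}.

\begin{definition}{\bf[Entropy solutions]}\label{def:sol}
A bounded function $u\in\mathrm{C}^0([0,+\infty[,\Lloc(\R))$ with
$u(0,\cdot)=u_0$ is an entropy solution of \eqref{cl} if
\[
\eta(u)_t+F(u)_x\le0\quad\text{in }\mathcal{D}'(]0,+\infty[\times\R)
\]
for every convex $\eta\in\mathrm{C}^1$, where $F$ is a primitive of $f'\eta'$.
\end{definition}

Such a solution exists and is unique \cite{K,HR}. Neither fact is used in the
proofs.

\begin{definition}{\bf[Generalized variation \cite{MO}]}
For a function $v$ defined at every point of an interval $I$,
\[
\TV^\Phi v\,\{I\}=\sup\sum_{i=2}^n\Phi\big(|v(x_i)-v(x_{i-1})|\big),
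\]
the supremum being over all $x_1<\dots<x_n$ in $I$. Replacing the absolute value
by the positive part defines $\TV^{\Phi+}v\,\{I\}$. The function $v$ is in
$\BV^\Phi(I)$ if $\TV^\Phi(\lambda v)\{I\}<\infty$ for some $\lambda>0$.
\end{definition}

Let $a^-\le a^+$ be the one-sided derivatives of $f$, and let $a$ be any
function with $a^-\le a\le a^+$. By strict convexity, the intervals
$[a^-(v),a^+(v)]$ are disjoint and their union is an interval. On that union,
the generalized inverse $b$ of $a$ is given by
\begin{equation}\label{b}
b(\xi)=v\quad\Longleftrightarrow\quad a^-(v)\le\xi\le a^+(v).
\end{equation}
It is non-decreasing and onto $\R$, hence continuous.

\begin{definition}{\bf[The function $\Phi$]}\label{def:Phi}
For $h\ge0$ and $0\le z\le2M$, set
\begin{align*}
\omega(h)&=\sup\big\{|b(\xi)-b(\zeta)|:\ \xi,\zeta\in a([-M,M]),\
|\xi-\zeta|\le h\big\},\\
\phi(z)&=\inf\{h\ge0:\ z\le\omega(h)\}.
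\end{align*}
Then $\Phi$ is the lower convex envelope of $\phi$.
\end{definition}

Clearly $\Phi(0)=0$. Since $b$ is continuous, $\phi(z_0)>0$ for $z_0>0$. Since
$\phi$ is non-decreasing, it lies above the affine function
$z\mapsto\phi(z_0)(z-z_0)/(2M)$. Thus $\Phi$ is positive on $]0,2M]$ and, being
convex, strictly increasing. Its inverse
$\Phi^{-1}(h)=\sup\{z\in[0,2M]:\Phi(z)\le h\}$ tends to $0$ with $h$.

\begin{theorem}{\bf[Guelmame, Junca and Clamond {\cite[Theorem 2.1]{GJC}}]}
\label{thm}
Let $f$ be strictly convex, let $u$ be the entropy solution of \eqref{cl}, and
let $L=\|a(u_0)\|_\infty$. For every $t>0$, $u(t,\cdot)$ has a representative in
$\BV^\Phi_{\mathrm{loc}}$ which satisfies, for all $\alpha<\beta$,
\begin{align}
\TV^{\Phi+}u(t,\cdot)\{[\alpha,\beta]\}&\le(\beta-\alpha)\,t^{-1},\label{T1}\\
\TV^{\Phi}u(t,\cdot)\{[\alpha,\beta]\}&\le
2\left(L+(\beta-\alpha)\,t^{-1}\right).\label{T2}
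\end{align}
If $u_0$ vanishes outside $[-A,A]$, then, with $C=4A+8L(L+1)$,
\begin{equation}\label{T3}
\TV^\Phi u(t,\cdot)\{\R\}\le C\left(1+t^{-1}\right),
\end{equation}
and for every $\tau>0$
\begin{equation}\label{T4}
u\in\mathrm{C}_{w_\tau}\big(]\tau,+\infty[,\Lloc\big),\qquad
w_\tau(h)=\Phi^{-1}\big(C(1+\tau^{-1})\,h\big).
\end{equation}
\end{theorem}

The modulus of continuity in \eqref{T4} refers to the seminorms of unit
intervals, which generate the topology of $\Lloc$. That is,
$\|u(t,\cdot)-u(s,\cdot)\|_{\mathrm{L}^1(I)}\le w_\tau(|t-s|)$ for all
$s,t>\tau$ and all intervals $I$ of length one. The proof gives \eqref{T4} for
every bounded $u_0$, with $C=8L(L+1)$.

\section{Entropy inequalities and finite speed of propagation}
\label{sec:entropy}

This section contains two classical facts, with their proofs. For $k,l\in\R$,
set
\[
\begin{aligned}
p&=(k-u)^+,&\qquad P&=f(k)-f(\min(u,k)),\\
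q&=(u-l)^+,&\qquad Q&=f(\max(u,l))-f(l).
\end{aligned}
\]
Rounding off the corner of these two entropies in Definition \ref{def:sol} and
passing to the limit gives, in the sense of distributions,
\begin{equation}\label{ent}
p_t+P_x\le0,\qquad q_t+Q_x\le0 .
\end{equation}
The graph of $f$ lies above its supporting lines at $k$ and $l$, so
\begin{equation}\label{speed}
p\ge0,\qquad q\ge0,\qquad P\le a(k)\,p,\qquad Q\ge a(l)\,q .
\end{equation}

The first lemma is Kruzhkov's cone argument \cite{K}.

\begin{lemma}{\bf[Finite speed of propagation]}\label{lem:cone}
Let $\rho\ge0$ and $j$ be locally bounded, with
$\rho\in\mathrm{C}^0([0,+\infty[,\Lloc)$, $\rho_t+j_x\le0$ and
$|j|\le\Lambda\rho$ for a constant $\Lambda$. Let $0\le s<t$. If
$\rho(s,\cdot)=0$ a.e.\ on $[\alpha,\beta]$, then $\rho(t,\cdot)=0$ a.e.\ on
$[\alpha+\Lambda(t-s),\beta-\Lambda(t-s)]$.
\end{lemma}

\begin{proof}
The Lipschitz function
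$\theta(t,x)=\big(\min(x-\alpha,\beta-x)-\Lambda(t-s)\big)^+$ satisfies
$\theta_t=-\Lambda|\theta_x|$ a.e., hence $\rho\,\theta_t+j\,\theta_x\le0$.
Testing with $\psi(t)\theta(t,x)$, where $0\le\psi\in\mathcal{D}(]s,+\infty[)$,
shows that the continuous function $t\mapsto\int\rho\,\theta\dd x$ is
non-increasing for $t\ge s$. It is non-negative and vanishes at $t=s$, so it
vanishes for $t\ge s$.
\end{proof}

Let $\underline u$ and $\overline u$ be the essential infimum and supremum of
$u_0$. Apply Lemma \ref{lem:cone} to $(p,P)$ with $k=\underline u$ and to
$(q,Q)$ with $l=\overline u$, taking for $\Lambda$ a Lipschitz constant of $f$
on a large interval. It shows that, for every $t$, $u(t,\cdot)$ takes its values
a.e.\ in $K=[\underline u,\overline u]$. If $K$ is a point, $u$ is constant and
there is nothing to prove. From now on $\underline u<\overline u$, and we set
\[
J=[a^+(\underline u),a^-(\overline u)],\qquad\text{so that}\quad b(J)=K .
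\]
If $\underline u<v<\overline u$, the sets $\{u_0<v\}$ and $\{u_0>v\}$ have
positive measure, whence $-L\le a(v)\le L$. Therefore $J\subset[-L,L]$ and $f$
is $L$-Lipschitz on $K$. In particular,
\begin{equation}\label{L}
|P|\le Lp,\qquad|Q|\le Lq\qquad\text{for }k,l\in K,
\end{equation}
and Lemma \ref{lem:cone} with $\Lambda=L$ gives the following statement.

\begin{lemma}{\bf[Local maximum principle]}\label{lem:max}
Let $k,l\in K$ and $0\le s<t$. If $k\le u(s,\cdot)\le l$ a.e.\ on
$[\alpha,\beta]$, then $k\le u(t,\cdot)\le l$ a.e.\ on
$[\alpha+L(t-s),\beta-L(t-s)]$.\qed
\end{lemma}

\section{A one-sided inequality for a discontinuous velocity}\label{sec:Ol}

Let $E_t$ be the set of Lebesgue points of $u(t,\cdot)$. It has full measure.
For $x\in E_t$, the notation $u(t,x)$ stands for the Lebesgue value, which
belongs to $K$.

\begin{proposition}{\bf[One-sided inequality]}\label{prop:Ol}
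For all $t>0$ and all $x<y$ in $E_t$,
\begin{equation}\label{Ol2}
a^-(u(t,y))-a^+(u(t,x))\ \le\ (y-x)/t .
\end{equation}
\end{proposition}

\begin{proof}
Fix $k<l$ in $K$, and set
\[
c=a(l)-a(k)>0,\qquad G(t,x)=\int_x^{x+ct}q(t,y)\dd y .
\]
The function $G$ is continuous and non-negative, and $G(0,\cdot)=0$. We claim
that
\begin{equation}\label{key}
(pG)_t+(PG)_x\ \le\ pQ-Pq .
\end{equation}
Suppose first that $p,P,q,Q$ are any smooth functions satisfying \eqref{ent} and
\eqref{speed}. Writing $\tilde q$ and $\tilde Q$ for the values of $q$ and $Q$
at $(t,x+ct)$, we have
\[
G_x=\tilde q-q,\qquad G_t\le c\,\tilde q-\tilde Q+Q .
\]
Consequently,
\[
(pG)_t+(PG)_x\ \le\ p\,G_t+P\,G_x\ \le\
(pQ-Pq)+\big(c\,p\,\tilde q-p\,\tilde Q+P\,\tilde q\big).
\]
By \eqref{speed}, the last bracket is at most $(c-a(l)+a(k))\,p\,\tilde q=0$,
which proves \eqref{key}. In general, convolve $p,P,q,Q$ with a non-negative
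mollifier of radius $\varepsilon$ in $(t,x)$. The inequalities \eqref{ent} and
\eqref{speed} are linear with constant coefficients, so they are preserved on
$\{t>\varepsilon\}$. As $\varepsilon\to0$, the four functions and the associated
$G$ converge in $\Lloc$ and remain locally bounded. Hence \eqref{key} holds in
the sense of distributions.

Now $p$ and $P$ vanish where $u\ge k$, while $q$ and $Q$ vanish where $u\le l$.
Since $k<l$, the right-hand side of \eqref{key} is zero. By \eqref{L}, Lemma
\ref{lem:cone} applies to $\rho=pG$ and $j=PG$. As $\rho(0,\cdot)=0$, it gives
\begin{equation}\label{zero}
p(t,\cdot)\,G(t,\cdot)=0\quad\text{a.e.\ on }\R,\text{ for every }t>0 .
\end{equation}

Let $x<y$ be in $E_t$. If $u(t,y)\le u(t,x)$, the left-hand side of \eqref{Ol2}
is non-positive. Otherwise, choose $u(t,x)<k<l<u(t,y)$. Then $p(t,\cdot)>0$ on a
subset of positive measure of every neighbourhood of $x$. Since $G$ is
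continuous, \eqref{zero} forces $G(t,x)=0$. Likewise, $q(t,\cdot)>0$ on a subset
of positive measure of every neighbourhood of $y$, so $y$ cannot lie in
$]x,x+ct[$. Thus $a(l)-a(k)\le(y-x)/t$. Letting $k\downarrow u(t,x)$ and
$l\uparrow u(t,y)$ gives \eqref{Ol2}.
\end{proof}

\begin{remark}
Inequality \eqref{Ol2} is stated, for almost all $x$ and $y$, in
\cite[Remark 3.1]{GJC}, where it is set aside as ill suited to a $\BV$ estimate.
The next section shows that it is sufficient.
\end{remark}

\section{Modified velocity and regularity}\label{sec:reg}

The classical inequality \eqref{Ol} is recovered by letting the velocity chosen
in $[a^-(u),a^+(u)]$ depend on the point, and not only on the value of $u$. For
$t>0$ and $x\in\R$, define
\begin{equation}\label{chi}
\chi(t,x)=\max\Big\{a^+(\underline u),\ \sup_{y\in E_t,\ y\ge x}
\Big[a^-(u(t,y))-\frac{y-x}{t}\Big]\Big\}.
\end{equation}

\begin{lemma}{\bf[Modified velocity]}\label{lem:chi}
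The function $\chi$ takes its values in $J$, the function
$x\mapsto\chi(t,x)-x/t$ is non-increasing, and $u(t,x)=b(\chi(t,x))$ for all
$x\in E_t$.
\end{lemma}

\begin{proof}
The first claim holds because $a^-\le a^-(\overline u)$ on $K$. For the second,
$\chi(t,x)-x/t$ is the maximum of $a^+(\underline u)-x/t$ and of a supremum over
a set which shrinks as $x$ grows. Finally, let $x\in E_t$. The choice $y=x$
gives $\chi(t,x)\ge a^-(u(t,x))$, and \eqref{Ol2} gives
$\chi(t,x)\le a^+(u(t,x))$. The last claim follows from \eqref{b}.
\end{proof}

\begin{exmp}
Take $f(u)=u^2+|u|$ and $u_0=\operatorname{sign}$, the counterexample to
\eqref{Ol} given in \cite{GJC}. Formula \eqref{chi} yields $\chi=x/t$ for
$|x|\le3t$. Along the plateau $|x|\le t$, where $u=0$, the velocity $\chi$ runs
through the jump $[-1,1]$ of $a$.
\end{exmp}

The function $\Phi$ is designed so that the next lemma holds, as in
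\cite{CJ,GJC}.

\begin{lemma}\label{lem:Phi}
For all $\xi\le\zeta$ in $J$, $\ \Phi\big(b(\zeta)-b(\xi)\big)\le\zeta-\xi$.
\end{lemma}

\begin{proof}
We may assume $b(\xi)<b(\zeta)$. Take $b(\xi)<k<l<b(\zeta)$, with $f$
differentiable at $k$ and $l$. Then $\xi\le a(k)<a(l)\le\zeta$, so
$l-k\le\omega(\zeta-\xi)$. Such points are dense, hence
$b(\zeta)-b(\xi)\le\omega(\zeta-\xi)$. This implies
$\phi(b(\zeta)-b(\xi))\le\zeta-\xi$, and $\Phi\le\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We use the representative $u(t,\cdot)=b(\chi(t,\cdot))$, which is defined
everywhere.

\smallskip
\noindent\emph{Inequalities \eqref{T1} and \eqref{T2}.}
Let $x_1<\dots<x_n$ be points of $[\alpha,\beta]$, and let $\delta_iu$ and
$\delta_i\chi$ be the increments from $x_{i-1}$ to $x_i$ at time $t$. Since $b$
is non-decreasing, Lemmas \ref{lem:chi} and \ref{lem:Phi} give
\[
\Phi\big((\delta_iu)^+\big)\le(\delta_i\chi)^+\le\frac{x_i-x_{i-1}}{t},\qquad
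\Phi\big(|\delta_iu|\big)\le|\delta_i\chi|=2(\delta_i\chi)^+-\delta_i\chi .
\]
Summing over $i$ and using $|\chi|\le L$ proves both inequalities.

\smallskip
\noindent\emph{Inequality \eqref{T3}.}
By Lemma \ref{lem:max} with $k=l=0$, $u(t,x)=0$ for almost all $|x|>A+Lt$. These
points all belong to $E_t$, so the representative vanishes at each of them.
Applying \eqref{T2} on $[-R,R]$ and letting $R\downarrow A+Lt$, we get
\[
\TV^\Phi u(t,\cdot)\{\R\}\le6L+4A\,t^{-1}\le C\left(1+t^{-1}\right).
\]

\smallskip
\noindent\emph{Regularity in time \eqref{T4}.}
Let $0<s<t$, $r=2L(t-s)$ and $x\in E_t$. Let $\xi$ and $\zeta$ be the infimum
and the supremum of $\chi(s,\cdot)$ on $[x-r,x+r]$. On this interval,
$b(\xi)\le u(s,\cdot)\le b(\zeta)$. By Lemma \ref{lem:max}, $u(t,\cdot)$ obeys
the same bounds a.e.\ on $[x-r/2,x+r/2]$, and hence at $x$. Moreover,
$\chi(s,y)$ is the sum of $y/s$ and of a non-increasing function of $y$. Adding
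the oscillations of these two terms and using Lemma \ref{lem:Phi}, we obtain
\[
\Phi\big(|u(t,x)-u(s,x)|\big)\le\zeta-\xi\le
\frac{4r}{s}+\chi(s,x-r)-\chi(s,x+r).
\]
The integral of the last difference over $[\alpha,\beta]$ equals
$\int_{\alpha-r}^{\alpha+r}\chi(s,y)\dd y-\int_{\beta-r}^{\beta+r}\chi(s,y)\dd y$,
which is at most $4rL$. Therefore
\begin{equation}\label{Orlicz}
\int_\alpha^\beta\Phi\big(|u(t,x)-u(s,x)|\big)\dd x\ \le\
8L\Big(L+\frac{\beta-\alpha}{s}\Big)(t-s).
\end{equation}
For $\beta-\alpha=1$ and $s>\tau$, the right-hand side is at most
$8L(L+1)(1+\tau^{-1})(t-s)$, and Jensen's inequality gives \eqref{T4}.
\end{proof}

\begin{remark}
The one-sided limits $\chi(t,x\pm)$ also lie in $J$ and have the monotonicity
stated in Lemma \ref{lem:chi}. Since $b$ is continuous, the estimates hold for
the left-continuous and the right-continuous representatives of $u(t,\cdot)$ as
well.
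\end{remark}

\begin{remark}
For $u_0$ supported in $[-A,A]$, the proof in \cite{GJC} passes through an
Orlicz estimate on the whole line. It is recovered in the form
\[
\int_\R\Phi\big(|u(t,x)-u(s,x)|\big)\dd x\le8L\,(5L+2A/s)\,(t-s),\qquad0<s<t .
\]
Indeed, the integrand vanishes for $|x|>A+Lt$. If $t\le2s$, apply
\eqref{Orlicz} with $\beta=-\alpha=A+2Ls$. If $t>2s$, bound the integrand by
$2L$ with Lemma \ref{lem:Phi}, and use $A+Lt\le(A/s+2L)(t-s)$.
\end{remark}

\end{document}
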